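\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newenvironment{stat}[1]{\par\medskip\noindent{\sc #1:}\ \itshape}{\par\medskip}
\newenvironment{prf}[1][Proof]{\par\noindent{\sc #1:}\ }{\ $\Box$\par\medskip}
\title{On large values of the Hurwitz zeta function\\ with irrational shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\large \bf Abstract:}
\end{center}
We prove that for every irrational $\alpha\in(0,1)$ and all large $T$, the
maximum of $|\zeta(1/2+it,\alpha)|$ on $T\le t\le 2T$ is at least
$\exp((\log T)^{1/4+o(1)})$. For a general irrational shift, the previous
lower bound was of order $(\log T)^{1/2}$. The large values are frequent
enough to rule out Gaussian large deviations.

We also find the exact line on which this phenomenon stops. For the dual
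series $\sum e(n\alpha)n^{-s}$ it is ${\rm Re}\,s=1-1/(2\mu)$, where $\mu$
is the irrationality exponent of $\alpha$. To the left of this line the
series outgrows every power of $\log t$. To the right of it we determine the
tail exponent of the value distribution and show, under the Generalised
Riemann Hypothesis, that the series is $o(\log t)$.

\section{Introduction}

A classical theorem of Titchmarsh (Theorem 8.12 in [Tit]) says that
$|\zeta(1/2+it)|$ exceeds $\exp((\log t)^{1/2-\varepsilon})$ for arbitrarily
large $t$. It has been sharpened several times, notably in [BaR], [Sou],
[BoS] and [BrT]. All these results depend on the multiplicative structure of
the integers.

It is natural to ask what survives for the Hurwitz zeta function
\[
\zeta(s,\alpha)=\sum_{n\ge 0}(n+\alpha)^{-s}\qquad (0<\alpha\le 1).
\]
If $\alpha$ is rational, this function is essentially a linear combination
of Dirichlet $L$-functions. In that case Ramachandra and Sankaranarayanan
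[RS1] proved a bound of Titchmarsh's type in 1989, and Yang, Zhao and Zhou
[YZZ] have recently matched the bound of [BrT]. The paper [RS1] also treats
certain specially constructed irrationals with extremely good rational
approximations, and it points out that a general irrational shift appears to
be much harder. According to the account in [YZZ], what is known on the
critical line for a general shift is the following consequence of [RS2].

\begin{stat}{Theorem 1 (Ramachandra, Sankaranarayanan)}
Let $0<\alpha\le 1$. There is a constant $c>0$ such that
\[
|\zeta(1/2+it,\alpha)|\ge c\,(\log t)^{1/2}
\]
for arbitrarily large $t$.
\end{stat}

This is only the order of the root mean square. There were reasons to think
that the truth is not much larger. For transcendental $\alpha$, the numbers
$\log(n+\alpha)$ are linearly independent over $\mathbb{Q}$, so no
multiplicative structure is visible. Heap and Sahay [HeS] proved that the
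fourth moment on $[T,2T]$ has order $T(\log T)^2$ for almost all $\alpha$,
and they conjectured that $\zeta(1/2+it,\alpha)/\sqrt{\log T}$ has a
Gaussian limit law. They asked for the large deviations and the maximal
values. As a possible model they proposed to replace the terms
$(n+\alpha)^{-it}$ by independent random variables, leaving open whether it
is reliable at the extremes. This model predicts a maximum of size
$O(\log T)$.

Our first result shows that this prediction fails for {\bf every}
irrational shift.

\begin{stat}{Theorem 2}
Let $\alpha\in(0,1)$ be irrational and $T\ge T_0(\alpha)$. Then
\begin{equation}\label{max}
\max_{T\le t\le 2T}|\zeta(1/2+it,\alpha)|\ \ge\
\exp\left(\frac{(\log T)^{1/4}}{50\log\log T}\right).
\end{equation}
More precisely, if $V$ lies between $(\log T)^{1/2}$ and the right side of
{\rm(\ref{max})}, then
\begin{equation}\label{freq}
\meas\{t\in[T,2T]:|\zeta(1/2+it,\alpha)|>V\}\ \ge\
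T\exp\left(-C(\log V\log\log V)^4\right),
\end{equation}
where $C$ is an absolute constant.
\end{stat}

Our second purpose is to explain where the exponent $1/4$ comes from. Write
$e(x)=e^{2\pi ix}$ and consider the periodic zeta function
\[
P(s)=P(s,\alpha):=\sum_{n\ge 1}e(n\alpha)n^{-s}\qquad({\rm Re}\,s>0).
\]
By the functional equation, $|P(\sigma+it)|$ is essentially
$(t/2\pi)^{1/2-\sigma}|\zeta(1-\sigma+it,\alpha)|$; see (\ref{fe}) below.
Let $\mu\in[2,\infty]$ be the irrationality exponent of $\alpha$, that is,
the supremum of all $m$ such that $|\alpha-a/q|\le q^{-m}$ for infinitely
many fractions $a/q$. Put
\[
\sigma_\alpha:=1-\frac{1}{2\mu},\qquad
\Phi_T(\sigma,V):=\frac1T\meas\{t\in[T,2T]:|P(\sigma+it)|>V\}.
\]
Finally, let $\ell(T):=\log T$ if $\sigma=1/2$, and $\ell(T):=1$ if
$\sigma>1/2$. The next two theorems describe $P$ on the two sides of the
line ${\rm Re}\,s=\sigma_\alpha$.

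\begin{stat}{Theorem 3}
Let $\alpha\in(0,1)$ be irrational, $\sigma\ge 1/2$ and $\eta>0$. Suppose
that $\sigma+\eta\le 3/4$ or that $\sigma+\eta<\sigma_\alpha$. Then there
are an unbounded set $\mathcal V\subset[3,\infty)$ and a constant $C_\eta$
such that
\begin{equation}\label{left}
\Phi_T(\sigma,V)\ \ge\ \frac1{\ell(T)}
\exp\left(-C_\eta(\log V\log\log V)^{1/\eta}\right)
\end{equation}
whenever $T$ is sufficiently large, $V\in\mathcal V$ and
\begin{equation}\label{range}
V\le\exp\left(\frac{(\log T)^{\eta}}{45\log\log T}\right).
\end{equation}
If $\sigma+\eta\le 3/4$, then $\mathcal V$ contains all sufficiently large
real numbers.
\end{stat}

\begin{stat}{Theorem 4}
Let $\alpha\in(0,1)$ be irrational with $\mu<\infty$, and let
$\sigma_\alpha<\sigma<1$.

{\rm (i)} As $V\to\infty$, both $\liminf_{T\to\infty}\Phi_T(\sigma,V)$ and
$\limsup_{T\to\infty}\Phi_T(\sigma,V)$ are of the form
\[
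\exp\left(-V^{1/(1-\sigma)+o(1)}\right).
\]

{\rm (ii)} Assume the Riemann Hypothesis for all Dirichlet $L$-functions
{\rm (GRH)}. Then for every $\varepsilon>0$ and $t\ge 3$,
\[
P(\sigma+it)\ll(\log t)^{2\mu(1-\sigma)+\varepsilon}.
\]
In particular, $P(\sigma+it)=o(\log t)$.
\end{stat}

Theorems 2, 3 and 4(i) are unconditional. Section 2 draws some consequences,
and the proofs occupy Sections 3 to 7.

\section{Discussion of Theorems 2, 3 and 4}

We first compare {\sc Theorem 2} with the model of [HeS]. Let $z_n$ be
independent and uniformly distributed on the unit circle. For large $T$,
Hoeffding's inequality gives
\[
{\rm Prob}\left(\Big|\sum_{0\le n\le T}z_n(n+\alpha)^{-1/2}\Big|>
\lambda\sqrt{\log T}\right)\le 4e^{-\lambda^2/5}.
\]
Now take $V=\lambda\sqrt{\log T}$ in the range of {\sc Theorem 2}. If
$\lambda\ge(\log\log T)^{2+\varepsilon}$, then
$\log V\ll\lambda^{1/(2+\varepsilon)}$, and the right side of (\ref{freq})
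is $Te^{-o(\lambda^2)}$. So the Gaussian tail already fails at
$(\log\log T)^{2+\varepsilon}$ standard deviations. This does not contradict
the conjectured Gaussian limit law, which concerns fixed $\lambda$.

Next, choose $T$ so that (\ref{range}) is an equality. It then follows from
{\sc Theorem 3} that for $1/2\le\sigma<\sigma_\alpha$ and $\varepsilon>0$,
\begin{equation}\label{omega}
|P(\sigma+it)|>\exp\left((\log t)^{\sigma_\alpha-\sigma-\varepsilon}\right)
\quad\mbox{for arbitrarily large }t.
\end{equation}
For $\zeta(1/2+it,\alpha)$ this gives the exponent
$1/2-1/(2\mu)-\varepsilon$. Thus Titchmarsh's bound holds for every
Liouville number $\alpha$.

By (\ref{omega}) and {\sc Theorem 4}(ii), under GRH the number
$\sigma_\alpha$ is exactly the infimum of the $\sigma\ge1/2$ for which
$P(\sigma+it)$ is bounded by a power of $\log t$. The same transition is
seen unconditionally in the value distribution. To the right of
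$\sigma_\alpha$, the tail has the same exponent as that of $\log\zeta(s)$
(see [Lam]). To the left, it is at least $\exp(-(\log V)^{O(1)})$ for
arbitrarily large $V$, as for $\zeta(s)$ itself. We have $\sigma_\alpha=3/4$
for almost all $\alpha$ and, by Roth's theorem, for all algebraic
irrationals. The exponent $1/4$ in (\ref{max}) is the distance from this
line to the critical line.

\medskip
\noindent{\bf Further remarks.}

\smallskip\noindent
a) We do not determine the true order of the maximum on the critical line,
where even the Lindel\"of hypothesis is open. {\sc Theorem 4} shows that the
exponent in (\ref{omega}) vanishes at the correct abscissa. It does not show
that this exponent is optimal further to the left.

\smallskip\noindent
b) Our lower bounds concern $\zeta(s,\alpha)$ on and to the left of the
critical line. They give nothing for $\zeta(s,\alpha)$ with
${\rm Re}\,s>1/2$.

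\section{Auxiliary results and outline of the method}

From now on, $\alpha\in(0,1)$ is a fixed irrational number and
$1/2\le\sigma<1$. Implied constants, and the meaning of ``large'', may depend
on $\alpha$, $\sigma$, $\eta$ and $\varepsilon$. We write $\|x\|$ for the
distance from $x$ to the nearest integer and $\omega(n)$ for the number of
distinct prime factors of $n$. The letter $p$ denotes a prime, and
$u\sim U$ means $U\le u<2U$. We put
\[
P_M(s):=\sum_{n\le M}e(n\alpha)n^{-s}.
\]

We begin with two standard facts.

\begin{stat}{Proposition 1}
The series $P(\sigma+it)$ converges, and
$P_M(\sigma+it)\ll(1+|t|)^{1/2}$ uniformly in $M$. For $T\ge 3$ we have
\begin{equation}\label{ms}
\int_T^{2T}|P(\sigma+it)|^2\dd t\ll T\ell(T).
\end{equation}
If $\sigma>1/2$ and $1\le M\le T$, then
\begin{equation}\label{mstail}
\int_T^{2T}|P(\sigma+it)-P_M(\sigma+it)|^2\dd t\ll TM^{1-2\sigma}.
\end{equation}
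\end{stat}

\begin{prf}
Let $x\ge\max\{1,|t|/(\pi\|\alpha\|)\}$. For $u\ge x$, the derivative of
$\alpha u-(t/2\pi)\log u$ is monotone and has distance at least
$\|\alpha\|/2$ from $\mathbb{Z}$. The Kusmin--Landau inequality (Theorem 2.1
in [GrK]) and partial summation give
$P_M(\sigma+it)-P_x(\sigma+it)\ll x^{-\sigma}$ for all $M\ge x$. This proves
the first sentence. For the other two assertions, take $x=T/\|\alpha\|$ and
apply the mean value theorem for Dirichlet polynomials.
\end{prf}

\begin{stat}{Proposition 2 (Hurwitz)} {\rm (Theorem 12.6 in [Apo])}
For ${\rm Re}\,s>0$,
\[
\zeta(1-s,\alpha)=\frac{\Gamma(s)}{(2\pi)^s}
\left(e^{-\pi is/2}P(s,\alpha)+e^{\pi is/2}P(s,1-\alpha)\right).
\]
\end{stat}

By Stirling's formula and {\sc Proposition 1}, this yields
\begin{equation}\label{fe}
|\zeta(1-\sigma+it,\alpha)|=\left(1+O(1/t)\right)
\Big(\frac{t}{2\pi}\Big)^{\sigma-1/2}|P(\sigma+it)|+O(e^{-t})
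\qquad(t\ge 3).
\end{equation}
It is therefore enough to study $P$.

The idea behind the lower bounds is as follows. We can choose $t\in[T,2T]$
so as to steer the numbers $p^{-it}$ for the primes up to
$y\approx\log T$. This controls $n^{-it}$ for all $y$-smooth $n$. Steering
towards $1$ is useless here, since $e(n\alpha)$ oscillates. However, on the
integers of size $X$ the function $e(n\alpha)$ is close to a periodic
function, and it has a correlation $\gg X^{-1/4}$ with some character
$\chi(n)n^{i\tau}$. We steer towards this character. Its modulus may be
exponentially large in a power of $y$, but this costs nothing, because only
its values at primes up to $y$ have to be imitated. The loss of $X^{-1/4}$
makes $P(\sigma+it)$ behave like $\zeta(\sigma+1/4+it)$. We find the
character by a positivity argument, so we need no information on smooth
numbers in progressions.

The steering is done with a Riesz product. This device goes back to proofs
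of Kronecker's theorem such as [BoJ], and it is a simple form of the
resonance method (see [Sou]). The use of smooth numbers to produce large sums
is familiar from [GrS]. It is also well known that characters are responsible
for large exponential sums with multiplicative coefficients; see [MV1],
[BrG] and [GrL].

For the upper bounds we need three further facts. The first is Vinogradov's
bilinear estimate.

\begin{stat}{Proposition 3}
Let $(a,q)=1$, $|\alpha-a/q|\le q^{-2}$ and $M_1,M_2\ge1$. For arbitrary
complex $\gamma_m$, $\gamma'_n$,
\[
\Big|\sum_{m\le M_1}\sum_{n\le M_2}\gamma_m\gamma'_ne(mn\alpha)\Big|^2\ll
\Big(M_1+M_2+\frac{M_1M_2}{q}+q\Big)(\log 2q)
\sum_m|\gamma_m|^2\sum_n|\gamma'_n|^2.
\]
\end{stat}

This follows from the Cauchy--Schwarz inequality and the bound
\[
\sum_{|h|\le M_2}\min\{M_1,\|h\alpha\|^{-1}\}\ll(M_2/q+1)(M_1+q\log 2q);
\]
see Chapter 25 of [Dav].

\begin{stat}{Proposition 4}
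Assume {\rm GRH}. Let $\chi$ be a character modulo $r$, and let $t\ge 3$ and
$z\ge 2$. Then
\begin{equation}\label{lind}
\sum_{n\le z}\chi(n)n^{-it}\ll z^{1/2}(rzt)^{\varepsilon}
\qquad\mbox{if $\chi$ is non-principal,}
\end{equation}
\begin{equation}\label{primes}
\sum_{p\le z}\chi(p)p^{-it}\ll z^{1/2+\varepsilon}\log(rt)
\qquad\mbox{if } t\ge 2z.
\end{equation}
\end{stat}

Both estimates are obtained by truncating Perron's formula at height $z$ and
moving the contour to ${\rm Re}\,s=1/2+\varepsilon/2$. On and to the right of
this line, GRH gives $L(s,\chi)\ll(r(|s|+2))^{\varepsilon/4}$ and
$L'/L(s,\chi)\ll\log(r(|s|+2))$ away from a possible pole at $s=1$ (see
Chapters 12 and 13 of [MV2]). The condition $t\ge 2z$ keeps this pole outside
the contour in (\ref{primes}).

\begin{stat}{Proposition 5}
Let $\mu<\infty$. For every large $x$ there are coprime $a$, $q$ with
$1\le q\le x$ such that
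\[
\Big|\alpha-\frac aq\Big|\le\min\Big\{\frac1{q^2},\frac1x\Big\}
\qquad\mbox{and}\qquad
xq^{-1/2}+(xq)^{1/2}\ll x^{\sigma_\alpha+\varepsilon}.
\]
\end{stat}

\begin{prf}
Fix $m>\mu$, and let $a_j/q_j$ be the convergents to $\alpha$. From
$q_j^{-m}\ll|\alpha-a_j/q_j|<1/(q_jq_{j+1})$ we get $q_{j+1}\ll q_j^{m-1}$.
Choose $j$ with $q_{j-1}q_j<x\le q_jq_{j+1}$. Then
$q_j^{m/(m-1)}\ll x\ll q_j^m$, so that $x^{1/m}\ll q_j\ll x^{1-1/m}$. The
fraction $a_j/q_j$ has the required properties if $m$ is close enough to
$\mu$.
\end{prf}

We shall deduce {\sc Theorem 4} from the following two estimates for
exponential sums. A Steinhaus function is a completely multiplicative
function $f$ whose values $f(p)$ are independent random variables, uniformly
distributed on the unit circle. For a random variable $Y$ we write
$\|Y\|_{2k}:=(\E|Y|^{2k})^{1/2k}$.

\begin{stat}{Theorem 5}
Let $\mu<\infty$ and let $f$ be a Steinhaus function. Uniformly for $x\ge1$
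and all positive integers $k$,
\[
\Big\|\sum_{n\le x}f(n)e(n\alpha)\Big\|_{2k}\ll
\left(k^{1/4}x^{3/4}+x^{\sigma_\alpha}\right)x^{\varepsilon}.
\]
\end{stat}

\begin{stat}{Theorem 6}
Let $\mu<\infty$ and assume {\rm GRH}. Uniformly for $x\ge 1$ and $t\ge 3$,
\[
\sum_{n\le x}e(n\alpha)n^{-it}\ll x^{\sigma_\alpha+\varepsilon}\log t.
\]
\end{stat}

The limit law and the moments of the random sum in {\sc Theorem 5} have been
studied in [SoX] and [Wan]. What we need is a polynomial dependence on $k$,
with no restriction on the size of $k$. In {\sc Theorem 6}, the passage to
Dirichlet characters is the one that gives the exponent $3/4$ for the
M\"obius function in [BaH]. The new feature is the factor $\log t$ in place
of $t^\varepsilon$. By (\ref{omega}) and partial summation, the exponent
$\sigma_\alpha$ cannot be lowered, even if $\log t$ is replaced by any of
its powers. {\sc Theorems 5} and 6 are proved in Section 7.

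\section{Reduction to sums over smooth numbers}

Fix a smooth function $w:\mathbb{R}\to[0,1]$ which is supported in $(-1,1)$
and equals $1$ on $[-1/2,1/2]$. Define $\widehat w$ and $c_0$ by
\[
w(x)=\int_{-\infty}^{\infty}\widehat w(v)e^{-ivx}\dd v,\qquad
\frac1{c_0}=8\int_{-\infty}^{\infty}|\widehat w(v)|\dd v.
\]
Given $N\ge 1$ and a finite set $\mathcal P$ of primes with product $\Pi$,
put
\begin{equation}\label{bn}
b_n:=2^{-\omega(n)}n^{-\sigma}w(\log(n/N))\ \mbox{ if } n\mid\Pi,
\qquad b_n:=0\ \mbox{ otherwise.}
\end{equation}

\begin{stat}{Lemma 1}
Let $y$ be large, $\mathcal P\subset(y/2,y]$, $1\le N\le e^{y/4}$ and
$T\ge e^{2y}$. Let $f$ be completely multiplicative with $|f(p)|=1$ for
$p\in\mathcal P$, and suppose that
\[
S:=\Big|\sum_n b_nf(n)e(n\alpha)\Big|\ge 1.
\]
Then $\Phi_T(\sigma,c_0S)\ge e^{-y}/\ell(T)$.
\end{stat}

\begin{prf}
Let $J:=|\mathcal P|$. By the prime number theorem, $2^J\le e^{y/4}$ and
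$\Pi\le e^y$. Define
\[
D(t):=\sum_n e(n\alpha)n^{-\sigma-it}w(\log(n/N))
\]
and
\[
R(t):=\prod_{p\in\mathcal P}\left(1+{\rm Re}\,(f(p)p^{it})\right)
=\sum_{dd'\mid\Pi}2^{-\omega(dd')}f(d)\overline{f(d')}\,(d/d')^{it}.
\]
Then $0\le R(t)\le 2^J$. The absolute values of the coefficients add up to
$2^J$ for $R$ and to at most $3N$ for $D$.

Write $\langle g\rangle$ for the mean value of $g(t)$ on $[4T/3,5T/3]$. Since
$d$ and $d'$ are coprime, $d=nd'$ holds only if $d'=1$ and $d=n$. In all
other cases $|\log(d/(nd'))|\ge 1/(2d)\ge e^{-y}/2$. Integrating term by
term and using $e^{3y/2}/T\le e^{-y/2}$, we obtain
\begin{equation}\label{means}
\langle DR\rangle=\sum_nb_nf(n)e(n\alpha)+O(e^{-y/2}),\qquad
\langle R\rangle=1+O(e^{-y/2})\le 2.
\end{equation}

By {\sc Proposition 1} and dominated convergence,
\[
D(t)=\int_{-\infty}^{\infty}P(\sigma+i(t+v))N^{iv}\widehat w(v)\dd v.
\]
For $T\le t\le 2T$, the range $|v|>T/3$ contributes $O(1/T)$, because
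$\widehat w$ decays rapidly. Hence (\ref{means}) gives
\[
\int_{-T/3}^{T/3}|\widehat w(v)|\,
\big\langle|P(\sigma+i(t+v))|R(t)\big\rangle\dd v\ \ge\ \frac S2.
\]
So there is a $v$ with $|v|\le T/3$ and
$\langle|P(\sigma+i(t+v))|R(t)\rangle\ge 4c_0S$.

The points $t$ with $|P(\sigma+i(t+v))|\le c_0S$ contribute at most $2c_0S$
to this mean value. We have $t+v\in[T,2T]$ throughout, so the remaining
points have measure at most $T\Phi_T(\sigma,c_0S)$. The Cauchy--Schwarz
inequality and (\ref{ms}) now give
\[
2c_0S\ll 2^J\left(\Phi_T(\sigma,c_0S)\,\ell(T)\right)^{1/2}.
\]
Therefore $\Phi_T(\sigma,c_0S)\gg e^{-y/2}/\ell(T)$, which implies the
assertion for large $y$.
\end{prf}

\section{Lower bounds for $1/2\le\sigma<\sigma_\alpha$}

The next lemma supplies the function $f$. Its weights may be concentrated on
an arbitrarily thin set of integers.

\begin{stat}{Lemma 2}
Let $a$ and $q\ge 1$ be integers and $N\ge1$. Let $b_n\ge 0$ be any numbers
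which vanish unless $N/3<n<3N$ and $(n,q)=1$. Then there are a character
$\chi$ modulo $q$ and a real $\tau$ such that
\[
\Big|\sum_nb_n\chi(n)n^{i\tau}e(n\alpha)\Big|\ \ge\
\frac{1}{21\,(q+N|q\alpha-a|)^{1/2}}\sum_nb_n.
\]
\end{stat}

\begin{prf}
Put $\beta:=\alpha-a/q$ and $H:=1+18N|\beta|$. The Fej\'er kernel
$F(\tau):=H(1-\cos(\tau/H))/(\pi\tau^2)$ is a probability density with
Fourier transform $\max\{0,1-H|x|\}$. Consider the average
\[
I:=\frac1{\varphi(q)}\sum_{\chi\bmod q}\int_{-\infty}^{\infty}
\Big|\sum_nb_n\chi(n)n^{i\tau}e(n\alpha)\Big|^2F(\tau)\dd\tau.
\]
If $m\equiv n\pmod q$, then $e((m-n)\alpha)=e((m-n)\beta)$. By orthogonality,
\begin{equation}\label{I}
I=\sum_{m\equiv n\ ({\rm mod}\ q)}b_mb_n\cos(2\pi(m-n)\beta)
\max\{0,1-H|\log(m/n)|\}.
\end{equation}
In every non-zero term we have $|m-n|\le 3N|\log(m/n)|\le 3N/H$, and hence
$|(m-n)\beta|\le 1/6$. So the cosine is at least $1/2$, and no term is
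negative.

Cut $(N/3,3N)$ into at most $6H$ intervals, on each of which $\log n$ varies
by at most $1/(2H)$. Intersecting these with the residue classes modulo $q$,
we obtain at most $6qH$ cells $\mathcal C$. In (\ref{I}) we keep only the
pairs lying in a common cell. This gives
\[
I\ \ge\ \frac14\sum_{\mathcal C}\Big(\sum_{n\in\mathcal C}b_n\Big)^2\ \ge\
\frac1{24qH}\Big(\sum_nb_n\Big)^2.
\]
Since $24qH\le 432(q+N|q\alpha-a|)$ and $432<21^2$, the lemma follows.
\end{prf}

Now let $\sigma$ and $\eta$ be as in {\sc Theorem 3}. Then $\eta<1/2$, and
\[
\kappa:=2(1-\sigma-\eta)
\]
lies in $(0,1)$. For $y>1$ we put
\[
X:=\exp\left(\frac{y^\eta}{48}\right),\qquad
V(y):=\exp\left(\frac{y^\eta}{30\log y}\right).
\]
We call $y$ {\it admissible} if there are integers $a$, $q$ with
\begin{equation}\label{adm}
1\le q\le X^{\kappa}\qquad\mbox{and}\qquad|q\alpha-a|\le X^{\kappa-1}.
\end{equation}

\begin{stat}{Lemma 3}
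If $y$ is large and admissible and $T\ge e^{2y}$, then
\[
\Phi_T(\sigma,V(y))\ge e^{-y}/\ell(T).
\]
\end{stat}

\begin{prf}
Take $a$, $q$ as in (\ref{adm}). Let $\mathcal P$ consist of the primes in
$(y/2,y]$ which do not divide $q$. Since
$\omega(q)\le\log X/\log 2\le y^{1/2}$, the prime number theorem gives
$J:=|\mathcal P|\ge y/(3\log y)$. Put
\[
h:=\left\lfloor\frac{y^\eta}{48\log y}\right\rfloor,
\qquad\mbox{so that}\qquad X/y<y^h\le X.
\]
The number of products of $h$ distinct primes from $\mathcal P$ is
\[
\binom Jh\ge\Big(\frac Jh\Big)^h\ge\left(16y^{1-\eta}\right)^h.
\]
Their logarithms lie in $(h\log y-h,\,h\log y]$. So there is an $N$ with
$1\le N\le X$ such that a proportion at least $1/h$ of these products satisfy
$|\log(n/N)|\le 1/2$.

Define $b_n$ by (\ref{bn}) with this $N$. Each of the products just selected
has $b_n\ge 2^{-h}y^{-h\sigma}$. Since $1-\eta-\sigma=\kappa/2$, we get
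\[
\sum_nb_n\ \ge\ \frac1h\left(8y^{\kappa/2}\right)^h\ \ge\
\frac{8^hX^{\kappa/2}}{hy^{1/2}}.
\]
The numbers $b_n$ satisfy the conditions of {\sc Lemma 2}, and
$q+N|q\alpha-a|\le 2X^\kappa$ by (\ref{adm}). Hence there is a function
$f(n)=\chi(n)n^{i\tau}$ with
\[
S=\Big|\sum_nb_nf(n)e(n\alpha)\Big|\ \ge\ \frac{8^h}{30hy^{1/2}}\ \ge\
e^{2h}\ \ge\ \max\Big\{1,\frac{V(y)}{c_0}\Big\}.
\]
The last two inequalities hold for large $y$, because $8>e^2$ and
$2h\ge y^\eta/(24\log y)-2$. No prime in $\mathcal P$ divides $q$, so
$|f(p)|=1$ on $\mathcal P$. Moreover, $N\le X\le e^{y/4}$. The result now
follows from {\sc Lemma 1}.
\end{prf}

\begin{prf}[Proof of Theorem 3]
If $\sigma+\eta\le 3/4$, then $\kappa\ge 1/2$. By Dirichlet's approximation
theorem there are $a$ and $q\le X^{1/2}$ with $|q\alpha-a|\le X^{-1/2}$. So
every $y$ is admissible.

If $\sigma+\eta<\sigma_\alpha$, then $1/\kappa<\mu$. Hence there are
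arbitrarily large $q$ with $|q\alpha-a|\le q^{1-1/\kappa}$ for some $a$. For
each of them, the number $y$ determined by $X=q^{1/\kappa}$ is admissible.

Let $\mathcal V$ be the set of the numbers $V(y)$ with $y$ large and
admissible. For large $y$, the function $V(y)$ is continuous, increasing and
unbounded, so $\mathcal V$ has the stated properties. Let $V=V(y)\in
\mathcal V$. Then $y\le C_\eta(\log V\log\log V)^{1/\eta}$. Since
$30\cdot2^\eta<45$, condition (\ref{range}) implies $V\le V(\frac12\log T)$.
For large $T$ this gives $T\ge e^{2y}$, and (\ref{left}) follows from
{\sc Lemma 3}.
\end{prf}

\begin{prf}[Proof of Theorem 2]
By (\ref{fe}), for large $t$ and $V\ge1$ the inequality $|P(1/2+it)|>2V$
implies $|\zeta(1/2+it,\alpha)|>V$. We apply {\sc Theorem 3} with
$\sigma=1/2$, $\eta=1/4$ and $2V$ in place of $V$. Condition (\ref{range})
holds for large $T$. The factor $1/\ell(T)\ge V^{-2}$ is absorbed by
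enlarging the constant. This proves (\ref{freq}), and (\ref{max}) is a
special case.
\end{prf}

\section{Estimation of $P(\sigma+it)$ for $\sigma_\alpha<\sigma<1$}

In this section we derive {\sc Theorem 4} from {\sc Lemma 1} and
{\sc Theorems 5} and 6. Let $0<\varepsilon<\sigma-\sigma_\alpha$.

For the lower bound in (i), let $\mathcal P$ be the set of all primes in
$(y/2,y]$, and take $N=0.7y$ and $f(p)=e(-p\alpha)$. For large $y$, the
numbers $b_n$ in (\ref{bn}) are then supported on $\mathcal P$, and
\[
S=\frac12\sum_{p\in\mathcal P}p^{-\sigma}\gg\frac{y^{1-\sigma}}{\log y}.
\]
If $V$ is large and $y=V^{1/(1-\sigma)+\varepsilon}$, then $c_0S\ge V$. So
{\sc Lemma 1} gives
\[
\liminf_{T\to\infty}\Phi_T(\sigma,V)\ge
\exp\left(-V^{1/(1-\sigma)+\varepsilon}\right).
\]

For the upper bound in (i), let $f$ be a Steinhaus function, and put
\[
A(x):=\sum_{n\le x}f(n)e(n\alpha),\qquad
Y_M:=\sum_{n\le M}f(n)e(n\alpha)n^{-\sigma}.
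\]
By partial summation and Minkowski's inequality,
\[
\|Y_M\|_{2k}\le M^{-\sigma}\|A(M)\|_{2k}+
\int_1^M\|A(x)\|_{2k}\,x^{-\sigma-1}\dd x.
\]
We use $|A(x)|\le x$ for $x\le k$ and {\sc Theorem 5} for $x>k$. Since
$\sigma>\sigma_\alpha+\varepsilon\ge3/4+\varepsilon$, we obtain
\[
\|Y_M\|_{2k}\le C_1k^{1-\sigma+\varepsilon},
\]
where $C_1$ is independent of $M$ and $k$. Multiplying out shows that
\[
\lim_{T\to\infty}\frac1T\int_T^{2T}|P_M(\sigma+it)|^{2k}\dd t=\E|Y_M|^{2k}.
\]
If $|P|>V$, then $|P_M|>V/2$ or $|P-P_M|>V/2$. Markov's inequality and
(\ref{mstail}) therefore give
\[
\limsup_{T\to\infty}\Phi_T(\sigma,V)\le
\left(\frac{2C_1k^{1-\sigma+\varepsilon}}{V}\right)^{2k}
+O\left(M^{1-2\sigma}V^{-2}\right).
\]
We let $M\to\infty$ and take
$k=\lfloor(V/(2eC_1))^{1/(1-\sigma+\varepsilon)}\rfloor$. The bound is then
at most $e^{-2k}$. As $\varepsilon$ is arbitrarily small, (i) follows.

For (ii), put $\theta:=\sigma_\alpha+\varepsilon$. By partial summation and
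{\sc Theorem 6},
\[
P(\sigma+it)\ll\int_1^\infty\min\{x,\,x^\theta\log t\}\,x^{-\sigma-1}\dd x
\ll(\log t)^{(1-\sigma)/(1-\theta)}.
\]
As $\varepsilon\to0$, the exponent tends to $2\mu(1-\sigma)$, which is less
than $1$. This proves (ii). $\Box$

\section{Proofs of Theorems 5 and 6}

Both proofs start by cutting an integer at its middle prime factor.
Factorisations of this kind are a standard tool for smooth numbers (see
[FoT]). We apply one to all integers and obtain an additional saving from the
middle prime.

Let $p_+(u)$ and $p_-(u)$ be the largest and the smallest prime factor of
$u$, with $p_+(1)=1$ and $p_-(1)=\infty$. Let $\sqrt M<n\le M$. We multiply
the prime powers exactly dividing $n$ in increasing order of the primes, and
stop when the product first exceeds $\sqrt M$. This gives a unique
representation $n=u_1p^ju_2$ with $j\ge1$ and
\begin{equation}\label{star}
p_+(u_1)<p<p_-(u_2),\qquad u_1\le\sqrt M<u_1p^j,\qquad u_1p^ju_2\le M.
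\end{equation}
Conversely, every solution of (\ref{star}) arises in this way, and it
satisfies $u_2<\sqrt M$.

By a {\it separated sum} we mean an expression
\begin{equation}\label{sep}
\Sigma(g)=\sum_{u_1\sim U_1}\ \sum_{p:\ p^j\sim K}\ \sum_{u_2\sim U_2}
\xi_1(u_1)\,p^{i\tau}\,\xi_2(u_2)\,g(u_1,p^j,u_2),
\end{equation}
regarded as a linear form in the function $g$. Here $j\ge1$ is fixed,
$|\xi_1|,|\xi_2|\le1$, and
\begin{equation}\label{box}
1\le U_1,U_2\le\sqrt M,\qquad K\ge1,\qquad U_1KU_2\le M,\qquad
|\tau|\le M^4,
\end{equation}
where $U_1$, $K$, $U_2$ are powers of $2$.

\begin{stat}{Lemma 4}
Let $M\ge2$. There are a family $(\Sigma_\lambda)$ of separated sums and a
complex measure $\nu$ of total variation $O((\log M)^8)$, both depending only
on $M$, such that
\[
\sum_{(\ref{star})}g(u_1,p^j,u_2)=\int\Sigma_\lambda(g)\dd\nu(\lambda)
+O(\sup|g|)
\]
for every function $g$.
\end{stat}

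\begin{prf}
For bounded $M$ we may take $\nu=0$, so let $M$ be large. We fix $j$ and
split $u_1$, $p^j$, $u_2$ into dyadic ranges. There are $O((\log M)^4)$ boxes
which contain a solution of (\ref{star}), and each of them satisfies the
conditions on $U_1$, $K$, $U_2$ in (\ref{box}). The condition
$u_1\le\sqrt M$ is absorbed into $\xi_1$.

Put $Z:=\lfloor8M\rfloor$. Inside a box we may replace $p_-(1)$ by $Z+1$. The
other four conditions then read
\[
p_+(u_1)+1\le p,\quad p\le p_-(u_2)-1,\quad
\lfloor\sqrt M\rfloor+1\le u_1p^j,\quad u_1p^ju_2\le\lfloor M\rfloor.
\]
Each has the form $m\le m'$ with positive integers $m,m'\le Z$.

Let $\psi$ be the trapezoid function which equals $1$ on $[-\log Z,0]$ and
falls linearly to $0$ over a distance $1/(2Z)$ on either side. Then
$\psi(\log(m/m'))$ is $1$ if $m\le m'$ and $0$ otherwise. We have
\[
\psi(\log(m/m'))=\int_{-\infty}^{\infty}\widehat\psi(v)(m'/m)^{iv}\dd v,
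\qquad\widehat\psi(v)\ll\min\Big\{\log Z,\frac1{|v|},\frac Z{v^2}\Big\}.
\]
Thus $\int|\widehat\psi|\ll\log Z$, and truncating the integral at
$|v|=Z^3$ causes an error $O(Z^{-2})$.

We replace the four conditions by the truncated integrals. A box contains at
most $M$ triples, so the total error is $O(\sup|g|)$. The product of the four
factors $(m'/m)^{iv}$ has the form $\xi_1(u_1)p^{i\tau}\xi_2(u_2)$ with
$|\tau|\le(2+2j)Z^3\le M^4$. The boxes and the four integrations together
define $\nu$.
\end{prf}

\begin{prf}[Proof of Theorem 5]
We may assume that $x$ is large. Put $M=x$, and choose $a/q$ as in
{\sc Proposition 5}.

To make $f(p)$ independent of $f(u_1u_2)$, we decouple by random selectors,
as in [BoT]. Put $\delta:=1/\log M$. Let $\mathcal Q$ be a random set
containing each prime up to $2M$ with probability $\delta$, the choices being
independent of each other and of $f$. Put $\rho(u):=(1-\delta)^{-\omega(u)}$
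if $u$ has no prime factor in $\mathcal Q$, and $\rho(u):=0$ otherwise. Then
$\rho(u)\ll1$ for $u\le2M$.

In (\ref{star}), the numbers $u_1$, $p$, $u_2$ are pairwise coprime. So the
expectation of $\rho(u_1)1_{\mathcal Q}(p)\rho(u_2)$ equals $\delta$, and
\[
\sum_{n\le M}f(n)e(n\alpha)=\frac1\delta\,\E_{\mathcal Q}
\sum_{(\ref{star})}g(u_1,p^j,u_2)+O(\sqrt M),
\]
where
\[
g(u_1,p^j,u_2):=\rho(u_1)1_{\mathcal Q}(p)\rho(u_2)
f(u_1p^ju_2)e(u_1p^ju_2\alpha).
\]
By {\sc Lemma 4} and Minkowski's inequality,
\begin{equation}\label{mink}
\Big\|\sum_{n\le M}f(n)e(n\alpha)\Big\|_{2k}\ll
\sqrt M+(\log M)^9\sup_{\mathcal Q,\,\Sigma}\|\Sigma(g)\|_{2k}.
\end{equation}
The supremum is over all fixed sets $\mathcal Q$ and all separated sums
$\Sigma$, and the norm refers to $f$ alone.

Fix $\mathcal Q$ and $\Sigma$, and put $x_l(u):=\xi_l(u)\rho(u)f(u)\ll1$ for
$l=1,2$. Then
\[
\Sigma(g)=\sum_{\substack{p\in\mathcal Q\\ p^j\sim K}}f(p)^jp^{i\tau}c_p,
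\qquad
c_p:=\sum_{u_1\sim U_1}\sum_{u_2\sim U_2}x_1(u_1)x_2(u_2)e(u_1p^ju_2\alpha).
\]
The numbers $c_p$ depend only on the values of $f$ at primes outside
$\mathcal Q$. We condition on these values and write $B^2:=\sum_p|c_p|^2$.
The remaining variables $f(p)^j$ are independent and uniformly distributed on
the unit circle. By the multinomial theorem, the conditional expectation of
$|\Sigma(g)|^{2k}$ is at most $k!\,B^{2k}$. There are at most $K$ primes in
the sum, so we also have $|\Sigma(g)|^2\le KB^2$. Hence
\begin{equation}\label{khin}
\|\Sigma(g)\|_{2k}^2\le\min\{k,K\}\sup_fB^2.
\end{equation}

We bound $B$ by duality. By symmetry we may assume that $U_1\le U_2$. Choose
numbers $d_p$ with $\sum|d_p|^2\le1$ and $\sum d_pc_p=B$. Then
\[
B=\sum_{m<4U_1K}\ \sum_{u_2\sim U_2}\gamma_mx_2(u_2)e(mu_2\alpha),
\qquad\gamma_m:=\sum_{u_1p^j=m}x_1(u_1)d_p.
\]
The sum defining $\gamma_m$ has at most $\omega(m)\ll\log M$ terms, so
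$\sum|\gamma_m|^2\ll U_1\log M$. {\sc Proposition 3} gives
\[
B^2\ll U_1U_2\left(U_1K+U_2+M/q+q\right)(\log M)^2.
\]
By (\ref{box}) and $U_1\le U_2$, we have $U_1U_2\le M/K$,
$U_1K\le(MK)^{1/2}$ and $U_2\le M^{1/2}$. Therefore
\[
B^2\ll\left(\frac{M^{3/2}}{K^{1/2}}+\frac{M^2/q+Mq}{K}\right)(\log M)^2.
\]
In (\ref{khin}) we use $\min\{k,K\}\le(kK)^{1/2}$ for the first term and
$\min\{k,K\}\le K$ for the second. This yields
\[
\|\Sigma(g)\|_{2k}\ll
\left(k^{1/4}M^{3/4}+Mq^{-1/2}+(Mq)^{1/2}\right)\log M.
\]
The theorem follows from (\ref{mink}) and {\sc Proposition 5}.
\end{prf}

Under GRH, the estimate (\ref{primes}) takes over the role of independence.

\begin{stat}{Lemma 5}
Assume {\rm GRH}. Let $x$ be large, $t\ge3$, $1\le r\le x$ and $0<M\le x$.
Then
\[
\sum_{\chi\bmod r}\Big|\sum_{n\le M}\chi(n)n^{-it}\Big|\ll
x^{\varepsilon}\left(r\sqrt M+M\right)\log t.
\]
\end{stat}

\begin{prf}
We may assume that $M\ge2$. If $x\ge t^{1/10}$, then $rMt\le x^{12}$. In
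this case we use the trivial bound $M$ for the principal character and
(\ref{lind}), with $\varepsilon/12$ in place of $\varepsilon$, for all other
characters.

Now let $x<t^{1/10}$. We apply {\sc Lemma 4} with $g=\chi(n)n^{-it}$, where
$n=u_1p^ju_2$. The terms $n\le\sqrt M$ and the error term contribute
$O(r\sqrt M)$ in total. The sum (\ref{sep}) factorises as
$A_1(\chi)A_0(\chi)A_2(\chi)$, where
\[
A_0(\chi):=\sum_{p^j\sim K}\chi(p)^jp^{-i(jt-\tau)},\qquad
A_l(\chi):=\sum_{u\sim U_l}\xi_l(u)\chi(u)u^{-it}\quad(l=1,2).
\]
We claim that $A_0(\chi)\ll K^{1/2}x^{\varepsilon/2}\log t$. This is trivial
for $j\ge2$. For $j=1$ we have $|\tau|\le t^{2/5}$ and $K\le t^{1/10}$. So
$4K\le t-\tau\le2t$, and the claim follows from (\ref{primes}).

By orthogonality,
\[
\sum_{\chi\bmod r}|A_l(\chi)|^2\le(r+U_l)U_l\le(r+\sqrt M)U_l\qquad(l=1,2).
\]
The Cauchy--Schwarz inequality and $U_1KU_2\le M$ now give
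\[
\sum_{\chi\bmod r}|A_1(\chi)A_0(\chi)A_2(\chi)|\ll
x^{\varepsilon/2}(r+\sqrt M)\sqrt M\log t.
\]
The measure $\nu$ does not depend on $\chi$, so integration against $|\nu|$
finishes the proof.
\end{prf}

\begin{prf}[Proof of Theorem 6]
We may assume that $x$ is large. Choose $a/q$ as in {\sc Proposition 5}.
Since $|\alpha-a/q|\le1/x$, partial summation reduces our task to bounding
\[
W:=\sum_{n\le x'}e(an/q)n^{-it}
\]
for $x'\le x$. Write $n=dm$ and $q=dr$, where $d=(n,q)$. Let $G(\chi)$ be the
Gauss sum of a character $\chi$ modulo $r$, so that $|G(\chi)|\le\sqrt r$.
The expression
\[
\frac1{\varphi(r)}\sum_{\chi\bmod r}G(\overline\chi)\chi(am)
\]
equals $e(am/r)$ if $(m,r)=1$ and vanishes otherwise. By {\sc Lemma 5},
\begin{align*}
|W|&\le\sum_{dr=q}\frac{\sqrt r}{\varphi(r)}\sum_{\chi\bmod r}
\Big|\sum_{m\le x'/d}\chi(m)m^{-it}\Big|\\
&\ll x^{2\varepsilon}(\log t)\sum_{dr=q}
\left(\Big(\frac{rx}{d}\Big)^{1/2}+\frac{x}{d\sqrt r}\right)\\
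&\ll x^{3\varepsilon}\left((xq)^{1/2}+xq^{-1/2}\right)\log t.
\end{align*}
By {\sc Proposition 5}, this is $O(x^{\sigma_\alpha+4\varepsilon}\log t)$.
Since $\varepsilon$ is arbitrary, the theorem is proved.
\end{prf}

\end{document}
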